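\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Sch}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\inv}{^{-1}}

\newtheorem{T}{Theorem}[section]
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[T]{Definition}
\newtheorem{Remark}[T]{Remark}
\newtheorem{Problem}[T]{Question}

\begin{document}

\title[The word problem for tree-like inverse monoids]{The complexity of the word problem\\ for tree-like inverse monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F10, 20M05, 20M18, 68Q17}
\keywords{word problem, finitely presented inverse monoid, tree-like inverse monoid, bottleneck constant, membership problem}

\begin{abstract}
Gray, Silva and Szak\'acs solved the word problem for finitely presented inverse monoids whose Sch\"utzenberger graphs are quasi-isometric to trees. We show that it can be solved in linear time if the quasi-isometries are uniform. If instead the graphs of words of length $n$ have bottleneck constant $O(f(n))$, for a constructible function $f(n)\geq\log n$, then it can be solved in time $2^{2^{O(f(n))}}$, and we prove a matching lower bound for every such $f$. We also show that the four membership problems which these authors posed for tree-like inverse monoids are undecidable.
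\end{abstract}

\maketitle

\section{Introduction}

Virtually free groups are a basic example of geometry governing computation. They are the finitely generated groups whose Cayley graphs are quasi-isometric to trees, and by the work of Muller and Schupp \cite{MS1} they are also the groups with a context-free word problem. Their word problem can be solved in linear time.

For an inverse monoid, the place of the Cayley graph is taken by the family of Sch\"utzenberger graphs $\Sch(w)$, one for each word $w$. Stephen \cite{Ste} showed how to approximate these graphs from a presentation, and that they determine the word problem. The monoid is \emph{tree-like} if each of them is quasi-isometric to a tree. Gray, Silva and Szak\'acs \cite[Theorems 4.13 and 4.15]{GSS} proved that finitely presented tree-like inverse monoids have a uniformly solvable word problem, and that their Sch\"utzenberger automata accept context-free languages. Rodaro \cite{Rod} established the converse of the second statement.

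The algorithm of \cite{GSS} searches for a finite description of $\Sch(w)$, and comes with no time bound. Bounds are known for particular families. Lohrey and Ondrusch \cite{LO} obtained linear time for the idempotent presentations of Margolis and Meakin \cite{MM}, and with Diekert \cite{DLO} they did so for analogous monoids over virtually free groups. Abu Ayyash and Rodaro \cite{AR} obtained polynomial time for HNN-extensions of finite inverse semigroups.

In this paper we treat the whole class. Let $\delta_M(n)$ be the largest bottleneck constant of $\Sch(w)$ for $|w|\leq n$. This measures how far these graphs are from being trees, and $M$ is tree-like exactly when all its values are finite. We call $M$ \emph{uniformly tree-like} if $\delta_M$ is bounded. A nondecreasing function $f\colon\mathbb N\to\mathbb N$ is \emph{admissible} if $2^{f(n)}>n$ and $2^f$ is space constructible. For finitely presented inverse monoids $M$ and admissible $f$, we prove the following.
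\begin{itemize}
\item If $\delta_M$ is bounded, then the word problem is solvable in linear time, and so is the closed inverse submonoid membership problem (Theorem \ref{linear}).
\item If $\delta_M=O(f)$, then the word problem is solvable in time $2^{2^{O(f(n))}}$ (Theorem \ref{upper}).
\item Conversely, every language decidable in time $2^{2^{O(f(n))}}$ reduces in linear time to the word problem of some $M$ with $\delta_M=O(f)$ (Theorem \ref{lower}).
\end{itemize}
The first result makes no assumption on the form of the relations, and $M$ need not be $E$-unitary. Besides virtually free groups and idempotent presentations, it covers amalgams and HNN-extensions of finite inverse semigroups, whose Sch\"utzenberger graphs are trees of pieces of bounded size \cite{CMP,RC}. The third result shows that the word problem can be EXPTIME-complete already when $\delta_M(n)=O(\log n)$, and that no computable time bound holds for all finitely presented tree-like inverse monoids. We do not settle the range in which $\delta_M$ is unbounded but grows more slowly than $\log n$. There we only have the exponential upper bound, and we do not know whether such monoids exist.

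We also answer \cite[Question 6.4]{GSS}. The rational subset, submonoid, inverse submonoid and closed inverse submonoid membership problems can all be undecidable, even if every Sch\"utzenberger graph is finite (Theorem \ref{member}). Under the stronger finite-$\mathcal J$-above condition, rational subset membership is decidable \cite[Proposition 3.9]{DRSZ}.

The general upper bound is proved in Section \ref{Sec.upper}, the linear time algorithm is given in Section \ref{Sec.linear}, and the examples are built in Section \ref{Sec.lower}. The last section lists some open questions.

\section{Preliminaries}

\subsection{Graphs}
Fix a finite set $A$. Our graphs are labeled over $A\cup A\inv$, and their edges come in inverse pairs; when counting edges we identify the two members of a pair. A graph is \emph{deterministic} if no two edges with the same label start at the same vertex. In that case $p\cdot u$ denotes the end of the path from $p$ labeled by $u$, if there is one. An \emph{inverse graph} is a connected deterministic graph. The disc $D_j(x)$ is the subgraph induced by the vertices at distance at most $j$ from $x$. In a deterministic graph it has at most $\kappa^j$ vertices, where $\kappa=2|A|+1$.

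The \emph{bottleneck constant} $\delta(X)$ of a connected graph $X$ is the least $\delta\in\mathbb N\cup\{\infty\}$ such that, whenever a vertex $x$ lies on a geodesic from $y$ to $z$, every path from $y$ to $z$ meets $D_\delta(x)$. It is finite if and only if $X$ is quasi-isometric to a tree; see \cite{Man} and \cite[Proposition 3.1]{GSS}.

\begin{Lemma}\label{blocks}
Suppose that the vertices of a connected graph $X$ are partitioned into blocks of diameter at most $D$ in $X$, and that the adjacency graph of the blocks is a tree. Then $\delta(X)\leq 2D$.
\end{Lemma}

\begin{proof}
Let $x$ lie on a geodesic from $y$ to $z$. In the tree, consider the segment joining the blocks of $y$ and $z$, and let $B$ be the block on it nearest to that of $x$. Either $x\in B$, or the geodesic visits $B$ both before and after $x$. So $d(x,B)\leq D$. Every path from $y$ to $z$ meets $B$.
\end{proof}

\subsection{Inverse monoids}
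Let $M=\mathrm{Inv}\langle A\mid R\rangle$ be a finite presentation, and let $K\geq1$ bound the lengths of both sides of every relation. A deterministic graph is \emph{closed at} a vertex $p$ if, for each relation $u=v$ such that one of $p\cdot u$ and $p\cdot v$ is defined, both are defined and they are equal. This only depends on the paths of length at most $K$ from $p$. The graph is \emph{closed} if it is closed at every vertex. Closed graphs are the same thing as actions of $M$ by partial bijections.

A \emph{folding} identifies two edges with the same label and initial vertex. If one side of a relation $u=v$ labels a path from $p$, an \emph{expansion} at $p$ attaches a closed path labeled by $uv\inv$. Up to folding, this sews on a parallel path labeled by the other side. A morphism to a closed graph survives both operations.

The Sch\"utzenberger graph $\Sch(w)$ is the subgraph of the Cayley graph induced by the $\mathcal R$-class of $w$, with root $x_0=ww\inv$. We write $\leq$ for the natural partial order of $M$.

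\begin{T}[Stephen \cite{Ste}]\label{Stephen}
The graph $\Sch(w)$ is a closed inverse graph, and it is the direct limit of the graphs obtained from a path labeled by $w$ by expansions and foldings. If $p\cdot w$ is defined in a closed graph $X$, then there is a morphism $\Sch(w)\to X$ sending $x_0$ to $p$. Finally, $w\leq u$ if and only if $x_0\cdot u=x_0\cdot w$ in $\Sch(w)$.
\end{T}

We put
\[
\delta_M(n)=\max\{\delta(\Sch(w)):|w|\leq n\}.
\]

An inverse submonoid is \emph{closed} if it is closed upwards under $\leq$. The closed inverse submonoids are exactly the stabilizers of vertices in closed graphs \cite[Section 5.8]{How}. Hence $u$ lies in the closed inverse submonoid generated by $w_1,\ldots,w_k$ if and only if $u$ fixes every vertex of a closed graph which is fixed by all the $w_i$. In membership problems, the generators are part of the input.

\subsection{Complexity}
Linear time refers to a unit-cost random access machine, as in \cite{LO}. Implied constants may depend on the presentation. We use the theorem of Chandra, Kozen and Stockmeyer \cite{CKS} in the following form. If $s(n)\geq n$ is space constructible, then every language decidable in time $2^{O(s(n))}$ is accepted by an alternating Turing machine all of whose computations use space $O(s(n))$.

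\section{Tree-like Sch\"utzenberger graphs}\label{Sec.upper}

To prove that $w\not\leq u$, it is enough to exhibit a suitable closed graph. We describe finite graphs which are guaranteed to extend to closed ones. They play the role of the saplings of \cite{GSS}, and the decomposition behind them is the end-cone decomposition of Muller and Schupp \cite{MS2}. Unlike saplings, they are not required to arise from Stephen's procedure, and this is why they can be recognized within a time bound.

A \emph{layered graph} is a deterministic graph with a \emph{height} function from its vertices to $\{0,1,2,\ldots\}$, such that the heights of neighbors differ by at most $1$, and every vertex of positive height has a lower neighbor. If $Y$ is layered, let $Y_{<j}$ be the subgraph induced by the vertices of height less than $j$. Let $Y_{\geq j}$ be the subgraph induced by the other vertices, with heights lowered by $j$. Both are layered.

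A \emph{collar} is a finite layered graph with all heights less than $2K$. A collar $P$ \emph{grows into} a set $\C$ of collars if $P=B_{<2K}$ for some layered graph $B$, closed at each vertex of height $K$, such that $B_{\geq1}$ is a (possibly empty) disjoint union of copies of members of $\C$. Note that $B$ has no heights above $2K$, and at most $\kappa$ times as many vertices as $P$.

Fix $\delta\in\mathbb N$, and put
\[
m=2\delta+2,\qquad N=\kappa^{4\delta+2K+1}.
\]
Let $\C_0$ be the set of isomorphism types of collars with at most $N$ vertices, and let $J=|\C_0|$. Let $\C_{i+1}$ consist of the members of $\C_0$ which grow into $\C_i$. By induction $\C_{i+1}\subseteq\C_i$, and therefore $\C_{J+1}=\C_J$.

\begin{Def}
A \emph{$\delta$-stump} is a finite layered graph $Y$, closed at each vertex of height less than $m+K$, such that $Y_{\geq m}$ is a disjoint union of members of $\C_J$.
\end{Def}

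\begin{Lemma}\label{grow}
Every $\delta$-stump is equal to $X_{<m+2K}$ for some closed layered graph $X$.
\end{Lemma}

\begin{proof}
Each collar $P$ in the decomposition of $Y_{\geq m}$ grows into $\C_J$. Glue the corresponding graph $B$ to $Y$ along $P$. This only adds vertices of height $m+2K$ and edges incident to them. All edges of $Y$ at a vertex of height $m+2K-1$ lie in its collar, so the new graph $Y'$ is deterministic.

The paths of length at most $K$ from a vertex of height less than $m+K$ are unchanged. Those from a vertex of height $m+K$ lie in one of the graphs $B$. So $Y'$ is closed at all heights up to $m+K$, and $Y'_{\geq m+1}$ is a disjoint union of members of $\C_J$. Repeat with $m+1$ in place of $m$, and so on, and take the union.
\end{proof}

Now let $Y$ be an inverse graph with a finite connected subgraph $Z$, and take the distance from $Z$ as height. For $j\geq m$, we say that $Y$ is \emph{$\delta$-narrow at level $j$} if the following holds: whenever $y$ has height $j$, and $x$ is the vertex of height $j-\delta-1$ on a path of length $j$ from $y$ to a vertex $z\in Z$, every path from $y$ to $z$ meets $D_\delta(x)$. If $\delta(Y)\leq\delta$, this holds at every level.

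\begin{Lemma}\label{cut}
If $Y$ is closed at all vertices of height at most $m+J+K$, and $\delta$-narrow at the levels $m,\ldots,m+J$, then $Y_{<m+2K}$ is a $\delta$-stump.
\end{Lemma}

\begin{proof}
For each component $C$ of $Y_{\geq j}$, call $C_{<2K}$ a collar of level $j$. We first show that it lies in $\C_0$ if $m\leq j\leq m+J$.

Let $y,y'\in C$ have height $j$ in $Y$, and choose $x$ and $z$ for $y$ as above. Walk from $y$ to $y'$ in $C$, then down a path of length $j$ to $Z$, and then inside $Z$ to $z$. This walk meets $D_\delta(x)$ in some vertex $x'$. The height of $x'$ is at most $j-1$ and at least $j-2\delta-1\geq1$. So $x'$ lies on the descending path, and $d(x',y')\leq2\delta+1$. Hence
\[
d(y,y')\leq(\delta+1)+\delta+(2\delta+1)=4\delta+2.
\]
Every vertex of the collar is within distance $2K-1$ of such a vertex $y'$, so the collar has at most $N$ vertices.

The graph $B=C_{<2K+1}$ shows that $C_{<2K}$ grows into the set of collars of level $j+1$. By induction on $i$, the collars of level $m+J-i$ lie in $\C_i$. The case $i=J$ is the claim.
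\end{proof}

\begin{T}\label{upper}
Let $M$ be a finitely presented inverse monoid with $\delta_M=O(f)$, where $f$ is admissible. Then the word problem of $M$ is solvable in time $2^{2^{O(f(n))}}$.
\end{T}

\begin{proof}
It suffices to decide whether $w\leq u$, for words of length at most $n$. Compute a number $\delta=O(f(n))$ with $\delta\geq\delta_M(n)$. Say that a $\delta$-stump \emph{refutes} $w\leq u$ if it has a vertex $p$ such that $p\cdot w$ is defined, the longest prefix of $u$ readable at $p$ ends at height $0$, and $p\cdot u$ is undefined or different from $p\cdot w$. These properties persist in the closed graph of Lemma \ref{grow}, so in that case $w\not\leq u$ by Theorem \ref{Stephen}.

Conversely, suppose that $w\not\leq u$. Let $Z\subseteq\Sch(w)$ be the union of the paths from $x_0$ labeled by $w$ and by the longest readable prefix of $u$. Lemma \ref{cut} gives a refuting $\delta$-stump with at most $(2n+1)\kappa^{m+2K}$ vertices.

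There are $2^{O(V\log V)}$ layered graphs with at most $V$ vertices, and $2^{O(V\log V)}$ partitions of a set of that size. So we can compute $\C_0,\ldots,\C_J$, and then search for a refuting stump, in time $2^{O(V\log V)}$, where
\[
V=\max\{\kappa N,\ (2n+1)\kappa^{m+2K}\}=2^{O(f(n))}.\qedhere
\]
\end{proof}

\begin{Remark}
A refuting $\delta$-stump proves that $w\not\leq u$ whatever the value of $\delta$. Searching over all $\delta$, while also enumerating the consequences of the relations, recovers the uniform algorithm of \cite[Theorem 4.15]{GSS}.
\end{Remark}

\section{Uniformly tree-like Sch\"utzenberger graphs}\label{Sec.linear}

Throughout this section, $M$ is finitely presented and $\delta(\Sch(w))\leq\delta_0$ for all $w$. We show that Stephen's procedure can be confined to a bounded neighborhood of the input. The difficulty is that the hypothesis concerns the finished graphs, whereas Lemma \ref{cut} has to be applied to an unfinished one.

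\subsection{Cocycles}
A \emph{cell} of a graph is a closed path labeled by $uv\inv$, where $u=v$ is a relation. A set $c$ of edges is \emph{odd} on a path if the path traverses edges of $c$ an odd number of times in total. A \emph{cocycle} is a set of edges which is odd on no cell. It is \emph{trivial} if it is odd on no closed path.

For a closed inverse graph $X$, attach a disc along every cell, and let $\tilde X$ be the $1$-skeleton of the universal cover of the resulting complex. Cells lift to cells, so $\tilde X$ is a closed inverse graph. All its cocycles are trivial.

\begin{Lemma}\label{cover}
For every closed inverse graph $X$ we have $\delta(\tilde X)\leq\delta_0$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be a geodesic and $\beta$ any path from $y$ to $z$ in $\tilde X$. By simple connectivity, there are paths $\gamma=\pi_0,\ldots,\pi_l=\beta$ from $y$ to $z$, each obtained from the previous one by inserting or deleting a backtrack, or by replacing one side of a relation by the other. Let $v_i$ be the label of $\pi_i$, and put $w=v_0v_0\inv\cdots v_lv_l\inv$.

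In $\Sch(w)$ all the vertices $x_0\cdot v_i$ are defined, and they coincide because $\Sch(w)$ is deterministic and closed. So $\gamma$ and $\beta$ lift, under the morphism $\Sch(w)\to\tilde X$ with $x_0\mapsto y$, to paths $\hat\gamma$ and $\hat\beta$ with the same endpoints. Morphisms do not increase distances, so $\hat\gamma$ is a geodesic. Each of its vertices is within distance $\delta_0$ of $\hat\beta$, and the same follows for $\gamma$ and $\beta$.
\end{proof}

Passing information from a tree-like universal cover down to the space itself is a delicate matter; compare \cite{ABP}. We use the structure trees of Dicks and Dunwoody \cite[Theorems II.1.5 and II.2.20]{DD}; see also \cite{TW}.

\begin{T}[Dicks--Dunwoody]\label{DD}
Let a group $G$ act on a connected locally finite graph $\Gamma$, and let $k\geq1$. There is a $G$-tree $T$ and a $G$-map $\nu\colon V(\Gamma)\to V(T)$ with the following properties. For an edge $e$ of $T$, call the preimages of the two components of $T-e$ the \emph{sides} of $e$.
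\begin{enumerate}
\item The two sides of $e$ induce nonempty connected subgraphs, joined by at most $k$ edges.
\item Every set of vertices joined to its complement by at most $k$ edges is a finite Boolean combination of sides.
\end{enumerate}
\end{T}

After subdividing $T$, we may assume that $G$ inverts no edge.

\begin{Proposition}\label{global}
Let $\gamma$ be a bi-infinite geodesic in a closed inverse graph $X$. Then some finite cocycle of $X$ is nontrivial or is odd on $\gamma$.
\end{Proposition}

\begin{proof}
Suppose not. In this proof we regard graphs as $1$-complexes with edges of length $1$, and $\gamma$ as an isometric embedding $\mathbb R\to X$ with $\gamma(0)$ a vertex.

Apply Theorem \ref{DD} to $\tilde X$ and its group $G$ of deck transformations, with $k=\kappa^{\delta_0+1}$. Extend $\nu$ by mapping each edge linearly onto a geodesic of $T$. This induces a map $\bar\nu$ from $X=G\backslash\tilde X$ to $\bar T=G\backslash T$. For an edge $e$ of $T$, let $c(e)$ be the set of edges joining its sides. These are the edges whose image contains $e$.

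\emph{Step 1: the union of the edges in $c(e)$ has diameter at most $\Delta=kK+1$.} Suppose that $c(e)$ splits into two nonempty parts with no cell using an edge of both. Then each part is a cocycle, hence trivial. But the sides of $e$ are connected, so some closed path uses exactly one edge of each part, a contradiction. So any two edges of $c(e)$ are joined by a chain of at most $k-1$ cells, each of diameter at most $K$.

\emph{Step 2: $\bar T$ is a tree, and $\bar\nu\gamma$ traverses each of its edges an even number of times.} Let $\bar e$ be the image of an edge $e$ of $T$. Consider the edges of $X$ whose images traverse $\bar e$ an odd number of times. They lie in the projection of $c(e)$, so there are finitely many. They form a cocycle, since a cell lifts to a closed path in $\tilde X$, which maps to a closed path in the tree $T$. By our assumption, the images of $\gamma$ and of all closed paths in $X$ traverse $\bar e$ an even number of times.

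If $\bar T$ were not a tree, some closed path at $\bar\nu\gamma(0)$ would traverse an edge $\bar e$ an odd number of times. Lift it to a path in $T$ from $\nu(x)$ to $g\nu(x)$, where $x$ lies over $\gamma(0)$ and $g\in G$. Paths in a tree with the same endpoints traverse each edge with the same parity. So a path from $x$ to $gx$ would project to a closed path in $X$ whose image traverses $\bar e$ an odd number of times, which we have excluded.

\emph{Step 3: $\bar\nu\gamma$ keeps returning to one vertex.} By Step 1, if $\bar\nu\gamma(s)$ and $\bar\nu\gamma(t)$ lie in the interior of the same edge, then $|s-t|\leq\Delta$. By Step 2, for each edge of $\bar T$ the two tails of $\bar\nu\gamma$ eventually lie on the same side of it. Orient the edge towards that side. An edge pointing away from $\bar\nu\gamma(0)$ is traversed both at a positive and at a negative time, and hence during $[-\Delta,\Delta]$. There are finitely many such edges. Following the arrows from $\bar\nu\gamma(0)$, we therefore reach a vertex $\bar v$ towards which all incident edges point.

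Let $I=\{t:\bar\nu\gamma(t)=\bar v\}$, a locally finite union of points and closed intervals. A component of $\mathbb R\setminus I$ is mapped into the branch of $\bar T\setminus\{\bar v\}$ determined by one edge $\bar e$ at $\bar v$. Since $\bar e$ points to $\bar v$, the component is a bounded interval $(s,t)$. Its image begins and ends in $\bar e$, so $t-s\leq\Delta$.

\emph{Step 4: lifting $\gamma$ with bounded jumps.} Fix $v\in V(T)$ over $\bar v$. We choose lifts $\sigma(t)\in\nu\inv(v)$ of the points $\gamma(t)$, $t\in I$, working outwards from one point of $I$. On each component of $I$ we lift continuously.

To cross a gap $(s,t)$, lift $\gamma|_{[s,t]}$ starting from $\sigma(s)$, and let $q$ be the endpoint. The image of this lift in $T$ leaves $v$ through an edge $e$ and arrives at $\nu(q)$ through an edge $e'$, both lying over $\bar e$. Choose $g\in G$ with $ge'=e$. Only one end of $e$ lies over $\bar v$, so $\nu(gq)=v$. Put $\sigma(t)=gq$. Both $\sigma(s)$ and $\sigma(t)$ lie on edges of $c(e)$, so they can be joined by a path of length at most $\Delta$. Gaps are crossed in the negative direction in the same way.

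Inserting these paths, we obtain a continuous map $\sigma\colon\mathbb R\to\tilde X$ with $\nu\sigma(I)=\{v\}$. The projection of $\sigma(t)$ is within distance $2\Delta$ of $\gamma(t)$, and so
\begin{equation}\label{far}
d(\sigma(s),\sigma(t))\geq|s-t|-4\Delta\qquad(s,t\in\mathbb R).
\end{equation}

\emph{Step 5: the contradiction.} Take $a<0<b$ such that $\sigma(a)$ and $\sigma(b)$ are vertices, and join them by a geodesic. By Lemma \ref{cover}, each vertex of this geodesic is within distance $\delta_0$ of $\sigma[a,0]$ or of $\sigma[0,b]$. Hence one of its vertices $x$ is within distance $\delta_0+1$ of both. By \eqref{far}, $x$ lies in a bounded set independent of $a$ and $b$. So if $|a|$ and $b$ are large, the tails $\sigma(-\infty,a]$ and $\sigma[b,\infty)$ stay far from $x$, and by Lemma \ref{cover} they lie in different components of $\tilde X\setminus D_{\delta_0}(x)$.

The vertex set $U$ of one of these two components is joined to its complement by at most $k$ edges. It is therefore a Boolean combination of the sides of some edges $e_1,\ldots,e_l$ of $T$. But if $t\in I$ and $|t|$ is large, then $\sigma(t)$ is far from every $c(e_i)$, so a vertex nearest to $\sigma(t)$ lies on the side of $e_i$ corresponding to $v$. Thus $U$ does not distinguish the two tails, a contradiction.
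\end{proof}

\begin{Lemma}\label{local}
There is $\rho\in\mathbb N$ with the following property. Let $Y$ be an inverse graph which is closed at every vertex of $D_\rho(x)$, and let $\gamma$ be a geodesic of length $2\rho+2$ with midpoint $x$. Then $Y$ has a cocycle contained in $D_\rho(x)$ which is odd on $\gamma$ or on a closed path in $D_\rho(x)$.
\end{Lemma}

\begin{proof}
Otherwise there is a counterexample $(Y_\rho,x_\rho,\gamma_\rho)$ for each $\rho$. There are finitely many discs of each radius. So we can pass to a subsequence in which, for each $j$, the discs $D_j(x_\rho)$, together with their segments of $\gamma_\rho$, are eventually isomorphic. The union of these eventual discs is a closed inverse graph $X$ with a bi-infinite geodesic $\gamma$.

By Proposition \ref{global}, some finite cocycle $c$ of $X$ is odd on $\gamma$ or on a closed path. Choose $j$ so that $c$, and the closed path if there is one, lie in the disc of radius $j$. For large $\rho$ in the subsequence, $X$ and $Y_\rho$ have the same disc of radius $j+K$. This disc contains every cell using an edge of $c$. So $c$ is a cocycle of $Y_\rho$ of the required kind, a contradiction.
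\end{proof}

\begin{Lemma}\label{trivial}
Let $Y$ be obtained from a graph $\Gamma$ by finitely many expansions and foldings. Then every cocycle $c$ of $Y$ which contains no edge of the image of $\Gamma$ is trivial.
\end{Lemma}

\begin{proof}
Pull $c$ back to each intermediate graph. We color the vertices with two colors so that the pullback consists of the edges whose ends have different colors. On $\Gamma$, use one color. The coloring extends over an expansion because the attached path is a cell. It descends through a folding because the two folded edges have the same image in $Y$. So $Y$ has such a coloring, and $c$ is trivial.
\end{proof}

\begin{T}\label{confine}
There is $r\in\mathbb N$, depending only on the presentation, with the following property. Let the inverse graph $Y$ be obtained from a finite connected graph $\Gamma$ by finitely many expansions and foldings, and let $Z$ be a connected subgraph containing the image of $\Gamma$. Suppose that $Y$ is closed at all vertices within distance $r$ of $Z$. Then the $1$-neighborhood of $Z$ in $Y$ embeds in a closed graph which has no further edges at the vertices of $Z$.
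\end{T}

\begin{proof}
Take $\rho$ from Lemma \ref{local}, define $m$ and $J$ as in Section \ref{Sec.upper} with $\delta=\rho$, and put $r=m+J+K$. By Lemmas \ref{grow} and \ref{cut}, it suffices to show that $Y$ is $\rho$-narrow at each level $j$ with $m\leq j\leq m+J$.

Let $y$, $x$ and $z$ be as in the definition of narrowness, so that $d(y,x)=\rho+1\leq d(x,z)$. The heights in $D_\rho(x)$ lie between $1$ and $r$. Hence $Y$ is closed there, and by Lemma \ref{trivial} every cocycle contained in $D_\rho(x)$ is trivial. By Lemma \ref{local}, one such cocycle is odd on the given geodesic from $y$ to $z$. Being trivial, it is odd on every path from $y$ to $z$. So every such path meets $D_\rho(x)$.
\end{proof}

\subsection{The word problem}

\begin{T}\label{linear}
For a finitely presented, uniformly tree-like inverse monoid, the word problem and the closed inverse submonoid membership problem are solvable in linear time.
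\end{T}

\begin{proof}
We solve the following problem. Given a finite connected graph $\Gamma$, vertices $p,q$ and a word $u$, of total size $n$, decide whether $\varphi(p)\cdot u=\varphi(q)$ for every morphism $\varphi$ from $\Gamma$ to a closed graph. If $\Gamma$ is a path from $p$ to $q$ labeled by $w$, this asks whether $w\leq u$. If $\Gamma$ is a bouquet of closed paths at $p=q$, it asks whether $u$ lies in the closed inverse submonoid generated by their labels.

\emph{The algorithm.} We maintain an inverse graph $Y$, a connected set $Z$ of its vertices, and a cursor in $Z$. To \emph{saturate} is to repeat the following while possible: choose a relation which fails at a vertex within distance $r$ of $Z$, perform the expansion, and fold until the graph is deterministic. All distinguished vertices are carried along through the foldings.

Begin by folding $\Gamma$, putting all its vertices in $Z$, placing the cursor at $p$, and saturating. Then read $u$ letter by letter. If no edge at the cursor carries the next letter, answer no. Otherwise move the cursor along that edge, add its new position to $Z$, and saturate. At the end, answer yes if and only if the cursor is at $q$.

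A positive answer is correct, since every morphism from $\Gamma$ to a closed graph factors through $Y$. For a negative answer, Theorem \ref{confine} supplies a closed graph in which the required equality fails.

\emph{The number of expansions.} Only $O(n)$ vertices are ever put into $Z$. Every expansion takes place at $z\cdot v$, where $z$ is the current image of one of them and $|v|\leq r$. Afterwards both sides of the relation are readable there and end at the same vertex, and this remains true. So each triple consisting of $z$, $v$ and a relation is used at most once. There are thus $O(n)$ expansions, and $O(n)$ edges are ever created.

\emph{The cost of folding.} Almost linear time follows from the method of Touikan \cite{Tou}. To get linear time, we store a deterministic graph together with undirected \emph{links} between vertices waiting to be identified, each vertex having a list of its links. An edge from $y$ to $z$ labeled by $a$ is \emph{inserted} as follows. If $y\cdot a$ is already defined, discard the edge and link $z$ to $y\cdot a$. Otherwise, if $z\cdot a\inv$ is defined, discard the edge and link $y$ to $z\cdot a\inv$. Otherwise add the edge.

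While a link exists, traverse its whole component in the graph of links. Delete these links, replace the vertices of the component by a single vertex, and reinsert the edges which were incident to them. When no links remain, we have the folded graph. A component with $l$ links has at most $l+1$ vertices, each with at most $2|A|$ edges, so it is processed in time $O(l)$. Each link is created by discarding an edge for good. The total cost is therefore $O(n)$.

\emph{The cost of finding expansions.} A \emph{defect} is a path of length at most $r$ from $Z$ to a vertex at which some relation fails, followed by a path labeled by a side of that relation. We keep a list of vertices which meets every defect. For this it suffices to list a vertex whenever it is created, results from an identification, gains an edge, or joins $Z$: a defect avoiding all such vertices was already a defect before the change. Vertices are listed $O(n)$ times in total. Given a listed vertex, we can find a defect through it, or verify that there is none, in constant time. In the first case we perform an expansion, and in the second we remove the vertex from the list. So this also costs $O(n)$ in total.
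\end{proof}

\begin{Remark}
Whether a given $\rho$ satisfies Lemma \ref{local} can be decided by inspecting the finitely many inverse graphs of radius at most $2\rho+K+2$ about $x$. So $\rho$, $r$ and the algorithm can be computed from the presentation, without knowing $\delta_0$.
\end{Remark}

\section{Lower bounds}\label{Sec.lower}

We describe presentations by the conditions they impose on closed graphs. We write $u\leq v$ for the relation $u=uu\inv v$, which says that $p\cdot v=p\cdot u$ whenever $p\cdot u$ is defined. A \emph{mark} is a generator $\sigma$ subject to $\sigma^2=\sigma$. In a closed graph it labels only loops, and we say that their vertices are marked by $\sigma$. Each rule below says that if certain words $u_1,\ldots,u_k$ are readable at $p$, then so is a word $v$. It stands for the relation $u_1u_1\inv\cdots u_ku_k\inv\leq vv\inv$.

Both presentations have a generator $0$, with relations making it a zero. The graph $\Sch(0)$ has one vertex. If $w\neq0$, then $\Sch(w)$ has no edge labeled by $0$, so the relations involving $0$ are never used in its construction.

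\subsection{The word problem}

\begin{T}\label{lower}
Let $f$ be admissible, and let $L$ be a language decidable in time $2^{2^{O(f(n))}}$. Then there is a finitely presented tree-like inverse monoid $M$ with $\delta_M=O(f)$ such that $L$ reduces in linear time to the word problem of $M$.
\end{T}

We encode the computation tree of an alternating Turing machine, and use a Baumslag--Solitar relation to give each configuration logarithmic diameter. Since $\delta_M$ takes all words into account, the machine must behave well on configurations which never occur in a proper computation.

Our machines have one finite tape, and can recognize its first and last cells. The head never leaves the tape on the left, and moving right from the last cell appends a new cell. Each configuration has two moves, numbered $0$ and $1$ and possibly equal; both moves fix a halting configuration.

\begin{Lemma}\label{machine}
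There is such an alternating machine $\A$, and a map $g\mapsto c_g$ from words to configurations computable in linear time, such that
\begin{enumerate}
\item $\A$ accepts from $c_g$ if and only if $g\in L$;
\item every configuration reachable from any configuration of length at most $5n$ has length $2^{O(f(n))}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \cite{CKS}, $L$ is accepted by an alternating machine $\A_0$ all of whose computations use space $2^{O(f(n))}$. The tape of $\A$ has a work track and a read-only track, and the latter is blank in appended cells. In its \emph{restart state}, $\A$ erases the work track and checks, within the existing cells, that the read-only track consists of a word $g\#^{4|g|}$ followed by blanks. It rejects if this fails, and otherwise simulates $\A_0$ on $g$. If the simulation needs more room, $\A$ appends a cell and enters the restart state. No other transition appends a cell.

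Start from any configuration of length at most $5n$. Once a cell has been appended, $\A$ either rejects or simulates $\A_0$ correctly on a word of length at most $n$. This gives (2).

Let $c_g$ be a restart configuration with read-only track $g\#^{4|g|}$ followed by one blank. If the tape is long enough, $\A$ accepts from a restart configuration for $g$ exactly when $g\in L$. The same follows for shorter tapes by downward induction on the length, since the branches which restart are all accepting if $g\in L$, and none is accepting if $g\notin L$. This gives (1).
\end{proof}

Write configurations as words over a finite alphabet $\Sigma$. A letter records the content of a cell, whether it is the first, whether it is the last, and either the state (if the cell is scanned) or the side on which the head lies. A pair of letters is \emph{legal} if it is a factor of a configuration. A word is then a configuration exactly when it begins with a first letter, ends with a last letter, and has only legal factors of length two.

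The \emph{window} at a position of a configuration consists of its letter and those of the adjacent positions, of which there may be fewer than two. It determines the letter at that position after move $i$. The last letter of a configuration determines whether move $i$ appends a letter, and which.

Let $M$ have generators $a,b,t_0,t_1,0$ and marks $\Sigma\cup\{e\}$, with the following relations for $i=0,1$.
\begin{enumerate}
\item[(R1)] For $\sigma,\sigma'\in\Sigma$: $\sigma\sigma'=0$ if $\sigma\neq\sigma'$; $\sigma a\sigma'=0$ if $\sigma\sigma'$ is not legal; $a\sigma=0$ if $\sigma$ is a first letter; and $\sigma a=0$ if $\sigma$ is a last letter.
\item[(R2)] If the marks along the $a$-edges through $p$ display a window at $p$, then $p\cdot t_i$ exists and is marked by the letter produced by move $i$. If moreover $p$ has a last letter and move $i$ appends $\sigma$, then $p\cdot t_ia$ exists and is marked by $\sigma$.
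\item[(R3)] $t_i\inv at_i\leq a$.
\item[(R4)] $a^2\leq bab\inv$.
\item[(R5)] $ea=ae$. Also, $p$ is marked by $e$ if it carries an accepting state; or it carries an existential state and $p\cdot t_0$ or $p\cdot t_1$ is marked by $e$; or it carries a universal state and both are marked by $e$.
\end{enumerate}

Let $w\neq0$ have length at most $n$, where $n\geq1$. Call $b,t_0,t_1$ the \emph{stable letters}. The \emph{rows} of a graph are the components left after deleting the edges with stable labels. The relations not involving $0$ hold in the group $\langle a,b\mid bab\inv=a^2\rangle$ when the other generators are sent to $1$, and $a$ has infinite order in this group. So each row of $\Sch(w)$ is a simple path of $a$-edges with marks, possibly infinite for now. We write $|P|$ for the number of vertices of a row $P$.

The \emph{row graph} has the rows as vertices. It has one edge from $P$ to $Q$ for each stable letter labeling an edge from $P$ to $Q$, and we then call $P$ a \emph{parent} of $Q$ and $Q$ a \emph{child} of $P$. The \emph{core} is the image in the row graph of the path labeled by $w$.

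\begin{Lemma}\label{rows}
The row graph of $\Sch(w)$ is a tree, in which every edge outside the core points away from the core. Every row has $2^{O(f(n))}$ vertices.
\end{Lemma}

\begin{proof}
The first statement holds for the path labeled by $w$. Applying (R2) or (R4) attaches a leaf as a child of an existing row. Applying (R3), or folding two edges with a stable label, either leaves the row graph unchanged or folds two of its edges with the same label and a common initial or terminal vertex. All other operations take place within a row. So the first statement is preserved at every step. It passes to the direct limit, since a failure would be witnessed by finitely many edges.

Each vertex of $\Sch(w)$ lies on the path labeled by $w$, or is the end of an edge with a stable label, or is a vertex $p\cdot t_ia$ appended by (R2). By (R1), a row has at most one vertex with a last letter. So a parent $P$ accounts for at most $|P|+1$ vertices of any one child. All ancestors of a core row lie in the core, which is a tree with at most $n$ edges. Summing over the ancestors, we see that a core row has at most $(n+1)+n$ vertices.

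A row outside the core has exactly one parent. If it is a $b$-child, then it is no longer than its parent and has no marks from $\Sigma$, so all its children are $b$-children. It remains to consider chains $P_0,P_1,P_2,\ldots$ in which only $P_0$ lies in the core, and each $P_{j+1}$ is a $t_0$- or $t_1$-child of $P_j$. Here $|P_1|\leq2n+2\leq5n$. For $j\geq1$, every vertex of $P_j$ receives a mark from (R2). By (R1), these marks are unique and spell a word with legal factors of length two.

If $P_j$ spells a configuration, then by (R2) and (R3), $P_{j+1}$ spells a successor of it. If $P_j$ has no last letter, then nothing is appended, so $|P_{j+1}|\leq|P_j|$ and $P_{j+1}$ has no last letter. If $P_j$ has no first letter, then there is no window at its leftmost vertex, so no $t_i$-edge starts there. Again $|P_{j+1}|\leq|P_j|$, and $P_{j+1}$ has no first letter. So either $|P_j|\leq5n$ for all $j$, or $P_1,P_2,\ldots$ is a computation of $\A$ and Lemma \ref{machine}(2) applies.
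\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
If $l\geq2$ and $p\cdot a^l$ is defined in $\Sch(w)$, then (R4) gives
\[
p\cdot a^{2\lfloor l/2\rfloor}=p\cdot ba^{\lfloor l/2\rfloor}b\inv.
\]
By induction, $d(p,p\cdot a^l)\leq3\log_2l+1$ for all $l\geq1$. By Lemma \ref{rows}, every row has diameter $O(f(n))$ in $\Sch(w)$. Lemma \ref{blocks} now gives $\delta_M=O(f)$.

For a word $g$, write $c_g=\sigma_1\cdots\sigma_k$ and put $w_g=\sigma_1a\sigma_2a\cdots a\sigma_k$. In the construction of $\Sch(w_g)$, the relations (R2) and (R3) build one row for each finite sequence of moves, spelling the configuration to which these moves lead from $c_g$. The relation (R4) adds unmarked rows, and (R1) never applies. The relations (R5) are the inductive definition of acceptance, so they mark by $e$ exactly the rows of configurations from which $\A$ accepts. By Theorem \ref{Stephen} and Lemma \ref{machine}(1), $ew_g=w_g$ in $M$ if and only if $g\in L$.
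\end{proof}

For $f(n)=\lceil\log_2(n+1)\rceil$, Theorems \ref{upper} and \ref{lower} give a monoid with $\delta_M(n)=O(\log n)$ and an EXPTIME-complete word problem. Every computable function is bounded above by an admissible one, so every decidable language reduces in linear time to the word problem of some finitely presented tree-like inverse monoid.

\subsection{Membership problems}

\begin{T}\label{member}
There is a finitely presented inverse monoid with finite Sch\"utzenberger graphs whose rational subset, submonoid, inverse submonoid and closed inverse submonoid membership problems are all undecidable.
\end{T}

\begin{proof}
Take a deterministic Turing machine with a two-way infinite tape and an undecidable halting problem. View it as a cellular automaton with alphabet $\Sigma$ and local rule $\phi\colon\Sigma^3\to\Sigma$. Let $M$ have generators $a,t,z,0$ and marks $\Sigma\cup\{\lambda,\mu\}$, with the following relations.
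\begin{enumerate}
\item $z^2z\inv\leq yzy\inv$ for $y\in\{a,a\inv,t\}$, and $t\inv at\leq a$.
\item A vertex marked by $\lambda$ or $\mu$ is marked blank. The mark $\lambda$ passes from $p$ to $p\cdot a\inv$, and $\mu$ from $p$ to $p\cdot a$, whenever these vertices exist.
\item If $p\cdot a\inv$, $p$ and $p\cdot a$ are marked by $\sigma_1,\sigma_2,\sigma_3$, and $p\cdot t$ exists, then $p\cdot t$ is marked by $\phi(\sigma_1,\sigma_2,\sigma_3)$.
\item Every mark containing a halting state is equal to $0$.
\end{enumerate}

Let $w\neq0$ have length $n$. The exponent sums of $z$, $a$ and $t$ along paths from the root define coordinates $(i,j,k)$ on the vertices of $\Sch(w)$. On the path labeled by $w$ we have $i\geq-n$ and $i+|j|+|k|\leq n$. New vertices arise only as $p\cdot y$ or $p\cdot zy$, where $p\cdot z^2$ already exists, so these inequalities hold everywhere. Hence the coordinates are bounded. Each vertex is reached from the path labeled by $w$ by a word over $\{a,a\inv,t\}$, which we may take to be freely reduced. Only finitely many such words keep the coordinates within the bounds, so $\Sch(w)$ is finite.

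For an initial configuration $c=\sigma_1\cdots\sigma_l$, put $v=\lambda a\sigma_1a\cdots a\sigma_la\mu$, and let $H_c$ be the submonoid generated by $z$, $z\inv$ and $vv\inv$. It is an inverse submonoid. We claim that $0\in H_c$ if and only if the machine halts from $c$.

By (1), every word over $\{a,a\inv,t\}$ of length less than $N$ is readable at the root of $\Sch(vv\inv z^N)$, and the $a$- and $t$-edges so obtained form commuting squares. By (2) and (3), any prescribed finite part of the computation appears there once $N$ is large. So if the machine halts, (4) gives $vv\inv z^N=0$ for large $N$.

If the machine does not halt, take the grid $\mathbb Z\times\mathbb Z\times\{0,1,\ldots\}$, with $z$, $a$ and $t$ increasing the three coordinates. Mark $(i,j,k)$ by the content of cell $j$ at time $k$, where $c$ initially occupies the cells $1,\ldots,l$. At time $0$, add the mark $\lambda$ for $j\leq0$ and the mark $\mu$ for $j>l$. This graph is closed and has no edge labeled by $0$, and every element of $H_c$ is defined at the origin. So $0\notin H_c$, and the claim follows.

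Finally, $0$ lies in the closed inverse submonoid generated by $H_c$ if and only if $h\leq0$ for some $h\in H_c$, that is, if and only if $0\in H_c$. So all four problems are undecidable.
\end{proof}

\section{Open questions}

Our bounds match when $\delta_M$ is bounded, and at every admissible rate of growth from $\log n$ upwards. It is possible that nothing lies in between.

\begin{Problem}
Let $M$ be a finitely presented tree-like inverse monoid with $\delta_M$ unbounded. Is there $\varepsilon>0$ such that $\delta_M(n)\geq\varepsilon\log n$ for all large $n$?
\end{Problem}

Theorem \ref{linear} shows that one of the four problems in Theorem \ref{member} becomes easy when $\delta_M$ is bounded. For idempotent presentations the other three are decidable as well \cite{LO}.

\begin{Problem}
Do finitely presented, uniformly tree-like inverse monoids have a decidable rational subset, submonoid or inverse submonoid membership problem?
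\end{Problem}

\end{document}
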